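\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\supp}{\operatorname{supp}}
\title{Unsupported Cyclotomic Divisors\\in Integer Tilings of Arbitrary Period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kiss, \L aba, Marshall and Somlai asked, for a given modulus $M$, whether a subset of $\ZZ_M$ satisfying the Coven--Meyerowitz conditions can have an unsupported cyclotomic divisor. Tan and Zhang settled the case of the order $pqr$ at period $(pqr)^2$. We answer the question for every $M$: such a divisor occurs if and only if $M=p^aq^bL$, where $p,q$ are distinct primes, $a,b\ge2$, and $L$ is an element of the semigroup $\langle p,q\rangle$ coprime to $pq$. When $M$ has three prime factors, with arbitrary exponents, we also determine exactly which orders occur. The answer for three-prime orders is a Diophantine system, which is strictly weaker than the semigroup conditions suggested by the square period. Confinement to a residue class fails from period $1800$, and at every square period with four or more primes. We also find all possible cardinalities of a Coven--Meyerowitz set with an unsupported divisor. The proofs reduce an arbitrary signature to a family of labelled boxes and use congruences for additive integer matrices.
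\end{abstract}

\section{Introduction and main results}
The Coven--Meyerowitz conditions prescribe some of the cyclotomic factors of a tile, but a tile can have others. The least expected ones are those whose orders share no prime-power component with the prescribed factors. We determine the periods at which such factors exist, and we decide each order separately when three primes are involved.

The mask of a finite set $A\subset\NN$ is $A(X)=\sum_{a\in A}X^a$. A subset of $\ZZ_M$ is identified with its representatives in $[M]=\{0,\ldots,M-1\}$. The \emph{signature} $S_A$ is the set of prime powers $t$ for which the cyclotomic polynomial $\Phi_t$ divides $A(X)$. Coven and Meyerowitz \cite{CM} introduced the conditions
\begin{align*}
 \mathrm{(T1)}\quad &|A|=\prod_{t\in S_A}\Phi_t(1),\\
 \mathrm{(T2)}\quad &\Phi_{t_1\cdots t_j}\mid A(X)
 \quad\text{for all pairwise coprime }t_1,\ldots,t_j\in S_A.
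\end{align*}
We call $A\subset\ZZ_M$ a \emph{CM set} if it satisfies both conditions and every element of $S_A$ divides $M$. A CM set tiles $\ZZ_M$. A recent preprint of Prajapati \cite{Pr} asserts the converse, which would allow one to read ``tile'' for ``CM set'' throughout. We do not use that result.

A divisor $\Phi_s$ of $A(X)$, with $s>1$, is \emph{unsupported} if $p\mid|A|$ and $p^\alpha\notin S_A$ for each $p^\alpha\parallel s$ \cite[Definition 1.5]{KLMS}. For subsets of $\ZZ_M$ we always require $s\mid M$. Kiss, \L aba, Marshall and Somlai ask whether, for a given $M$, a CM set can have an unsupported divisor \cite[Question 1.7]{KLMS}. They show that it cannot if $M$ has at most two prime factors, and they construct an example with four \cite[Theorems 1.11 and 1.12]{KLMS}. Unsupported divisors have since been used to produce weak tiling complements that violate (T2) \cite{KMMS}.

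The closest earlier work is that of Tan and Zhang \cite{TZ}. Put $\langle p,q\rangle=p\NN+q\NN$. For primes $p<q<r$, they prove that a tile of $\ZZ_{(pqr)^2}$ can have unsupported $\Phi_{pqr}$ precisely when $r\in\langle p,q\rangle$. They also prove that every such tile is \emph{confined modulo $r$}, that is, contained in one residue class modulo $r$ \cite[Theorem 1.1 and Corollary 1.2]{TZ}. In particular it is not \emph{primitive}, where a primitive subset of $\ZZ_M$ is one that is confined modulo no prime divisor of $M$. At larger periods they give constructions. Our first theorem is a criterion valid for every modulus.

\begin{theorem}[All periods]\label{thm:periods}
For every $M\ge1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Some tile of $\ZZ_M$ has an unsupported divisor.
\item Some CM set in $\ZZ_M$ has an unsupported divisor.
\item There are distinct primes $p,q$ such that
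\[
 M=p^aq^bL,\qquad a,b\ge2,\qquad \gcd(L,pq)=1,\qquad L\in\langle p,q\rangle.
\]
\end{enumerate}
\end{theorem}

Thus no tile of $\ZZ_{3^a5^b7}$ has an unsupported divisor, however large $a$ and $b$ are.

We next prescribe both the signature and the order. Let $S$ be a finite set of prime powers, and put
\[
 I_p=\{j:p^j\in S\},\qquad n_S=\prod_pp^{|I_p|}.
\]
An integer $s=p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, with primes $p_1<\cdots<p_k$ and positive exponents, is \emph{admissible} for $S$ if $k\ge2$, each $I_{p_i}$ is nonempty, and $\alpha_i\notin I_{p_i}$ for each $i$. Only admissible orders can be unsupported for a CM set with signature $S$. Define the \emph{sides} $P_i$ and the \emph{cofactor} $L$ by
\begin{equation}\label{eq:sides}
 P_i=p_i^{\#\{j\in I_{p_i}\,:\,j>\alpha_i\}},\qquad
 L=\prod_{p\nmid s}p^{|I_p|}.
\end{equation}
For a common multiple $M$ of $s$ and the elements of $S$, let
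\[
 \E(S,s)=\{A\subset\ZZ_M: A\text{ is a CM set},\ S_A=S,\ \Phi_s\mid A\}.
\]
Our conclusions do not depend on the choice of $M$. We abbreviate $p_1,p_2,p_3$ to $p,q,r$, and $P_1,P_2,P_3$ to $P,Q,R$. Three-prime orders are governed by the following system in nonnegative integers $x,y,z,a,b,c$, with $a\le P$, $b\le Q$ and $c\le R$:
\begin{equation}\label{eq:system}
 \begin{gathered}
 pPx+qQy+rRz=PQR,\\
 (p-1)x\le b(R-c),\qquad (q-1)y\le c(P-a),\qquad (r-1)z\le a(Q-b).
 \end{gathered}
\end{equation}

\begin{theorem}[Prescribed signature and order]\label{thm:main}
Let $s$ be admissible for $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k=2$, then $\E(S,s)\ne\varnothing$ if and only if $L\in\langle p,q\rangle$.
\item If $k=3$ and $L=1$, then $\E(S,s)\ne\varnothing$ if and only if \eqref{eq:system} has a solution. Suppose in addition that $s=pqr$. Then some member is confined modulo $r$ if and only if $R\in\langle p,q\rangle$, and symmetrically for $p$ and $q$. Some member is confined modulo none of $p,q,r$ if and only if \eqref{eq:system} has a solution with $xyz>0$.
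\item If $k=3$, $R>1$ and $L\ge p-1$, then $\E(S,s)\ne\varnothing$.
\item If at least four sides exceed $1$, then $\E(S,s)\ne\varnothing$. If $s$ is also squarefree, some member is confined modulo no prime divisor of $s$.
\end{enumerate}
\end{theorem}

The setting of \cite[Theorem 1.1]{TZ} is the case $S=\{p^2,q^2,r^2\}$, $s=pqr$ of part (b). There the system has no solution with $xyz>0$, by \cite[Lemma 5.2]{TZ}. Both conclusions of that theorem change when a single exponent is raised. There is a primitive tile of $\ZZ_{1800}$ with unsupported $\Phi_{30}$. There is also a tile of $\ZZ_{3^35^27^2}$ with unsupported $\Phi_{105}$, although all three semigroup conditions in (b) fail; see Section~\ref{sec:examples}. With more primes the obstruction disappears altogether. By (d), if $N$ is any product of at least four distinct primes, then $\ZZ_{N^2}$ has a primitive tile with unsupported $\Phi_N$.

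\begin{corollary}[All orders at three-prime periods]\label{cor:three}
Let $M$ have exactly three prime divisors $p,q,r$, in any order. Let $s\mid M$, and suppose that the square of each prime divisor of $s$ divides $M$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $pq\mid s$ and $r\nmid s$, then some CM set in $\ZZ_M$ has unsupported $\Phi_s$ if and only if $r^{v_r(M)}\in\langle p,q\rangle$.
\item If $pqr\mid s$, then some CM set in $\ZZ_M$ has unsupported $\Phi_s$ if and only if \eqref{eq:system} is solvable, where $P,Q,R$ are the powers of $p,q,r$ with $PQR=M/s$.
\end{enumerate}
Up to relabelling the primes, no other divisor of $M$ is an unsupported order.
\end{corollary}

\begin{corollary}[All cardinalities]\label{cor:sizes}
There is an $n$-element subset of $\NN$ that satisfies \textup{(T1)} and \textup{(T2)} and has an unsupported divisor if and only if either $n$ has at least four distinct prime factors, or $n$ has exactly three and \eqref{eq:system} is solvable for its prime-power factorization $n=PQR$.
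\end{corollary}

Theorem~\ref{thm:main} does not decide every pair $(S,s)$ when $S$ involves four or more primes. The main case is that in which $s$ divides $\lcm(S)$, the least tiling period. Then all sides exceed $1$, and the only undecided range is $k=3$, $2\le L\le p-2$. We do not have an exact criterion there, nor for the orders $s\nmid\lcm(S)$ outside (a)--(d). One might expect the mass condition
\begin{equation}\label{eq:mass}
 LP_1\cdots P_k\in p_1P_1\NN+\cdots+p_kP_k\NN
\end{equation}
to be necessary in general. It is necessary in (a) and (b), and when all sides equal $1$ it is the weight criterion of Lam and Leung \cite{LamLeung} for vanishing sums of roots of unity. Our last theorem disproves this expectation. It also shows that the bound in (c) has the correct order of magnitude.

\begin{theorem}[Small cofactors]\label{thm:cofactor}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
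\item For every $L\ge1$, there are infinitely many triples of primes with $L<p<q<r$ such that no CM set in $\ZZ_{L(pqr)^2}$ has unsupported $\Phi_{pqr}$. For every sufficiently large prime $p\equiv1\pmod4$, this happens for some $L>p/8$ and some $q,r$.
\item There are infinitely many pairs of primes $19<q<r$ such that $\E(\{2,19^2,q^2,r^2\},19qr)$ is nonempty and \eqref{eq:mass} fails.
\end{enumerate}
\end{theorem}

We use a number of earlier ideas. The unitary matrix in Lemma~\ref{lem:digits} comes from the spectrum constructed by \L aba \cite{Laba}. The resulting difference criterion is a form of the standard-complement criterion of \L aba and Londner \cite[Proposition 3.4]{LL}; see \cite{BL} for its relation to cube tilings. Condition (K) below, the three-cylinder structure, and the passage from that structure to a mass equation with capacities are taken from \cite[Sections 3 and 4]{TZ}, where they are applied at square period. Cube tilings in dimensions two and three were classified earlier by Jorgensen and Pedersen \cite{JP}, and shifting disjoint columns to avoid confinement goes back to Szab\'o \cite{Szabo}. The sufficiency of the semigroup condition is essentially the construction of \cite{TZ}, which extends \cite[Example 8.1]{KLMS}. The new steps are the reduction of an arbitrary pair $(S,s)$ to the data \eqref{eq:sides}, the two-prime obstruction for arbitrary sides, the primitive constructions, and the arguments for Theorem~\ref{thm:cofactor}.

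\subsection{Outline of the proof}
A CM set is parametrized by its digits at the positions in its signature. The digits below the level of $s$ can be frozen, and the digits at primes not dividing $s$ index independent pieces. What remains is a family of $L$ labelled boxes with sides $P_1,\ldots,P_k$, whose character sums must add to zero.

For two primes, the distribution of labels is an additive matrix of the form $QE+PF$. Dividing $E$ by $P$ and $F$ by $Q$, with remainders, gives a representation of $L$ in $\langle p,q\rangle$. This also classifies the periods. For three primes, either one label is constant and the two-prime result applies, or the nonzero labels lie on three disjoint cylinders and give \eqref{eq:system}. With four primes there is enough room to vary every label while keeping the sum zero. Finally, a trace identity supplies an obstruction for small cofactors.

\section{Cyclotomic and tiling preliminaries}\label{sec:prelim}
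Write $\zeta_n=e^{2\pi\ii/n}$. We use the classical fact that $\langle p,q\rangle$ contains every integer $n\ge(p-1)(q-1)$. The next lemma quotes the two tiling results that we need.

\begin{lemma}[Signatures of cyclic tilings]\label{lem:known}
Let $A\oplus B=\ZZ_M$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Both sets satisfy \textup{(T1)}, and $S_A,S_B$ partition the prime powers dividing $M$ \cite[Lemma 2.1]{CM}.
\item If $|A|$ and $|B|$ have at most two prime factors in common, both sets satisfy \textup{(T2)} \cite[Corollary 6.2]{LL}.
\end{enumerate}
\end{lemma}

Suppose that $\Phi_s$ is unsupported for a tile $A$ of $\ZZ_M$. By definition, $s$ is not a prime power. If $p^\alpha\parallel s$, then (i) provides an element $p^j\in S_A$ dividing $M$, and $j\ne\alpha$. Therefore
\begin{equation}\label{eq:squares}
 p\mid s\quad\Longrightarrow\quad p^2\mid M.
\end{equation}

For $x\in\ZZ_M$ and a prime $p\mid M$, define the digits $x_{p,j}\in[p]$ by
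\[
 x\equiv\sum_{j=1}^{v_p(M)}x_{p,j}\,p^{j-1}\pmod{p^{v_p(M)}}.
\]
By the Chinese remainder theorem, the digits can be chosen freely and determine $x$. The following splitting is standard; compare \cite[Section 2.3]{KLMS}.

\begin{lemma}[Splitting over residue classes]\label{lem:split}
Let $s=p_1^{\alpha_1}\cdots p_k^{\alpha_k}$ divide $M$, and put $N=p_1\cdots p_k$. A set $A\subset\ZZ_M$ satisfies $\Phi_s\mid A$ if and only if
\[
 \sum_{x\in A\cap C}\ \prod_{i=1}^k\zeta_{p_i}^{\,x_{p_i,\alpha_i}}=0
\]
for every residue class $C$ modulo $s/N$.
\end{lemma}
\begin{proof}
Put $\omega_i=\zeta_{p_i^{\alpha_i}}$, so that $\omega=\prod_i\omega_i$ has order $s$. If $c_i$ is the least nonnegative residue of $x$ modulo $p_i^{\alpha_i-1}$, then
\[
 \omega^x=\prod_i\omega_i^{c_i}\prod_i\zeta_{p_i}^{\,x_{p_i,\alpha_i}}.
\]
The $s/N$ products $\prod_i\omega_i^{c_i}$ span $\QQ(\zeta_s)$ over $\QQ(\zeta_N)$. This extension has degree $s/N$, so they are a basis. The displayed sums are the coordinates of $A(\omega)$ in that basis.
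\end{proof}

\section{Fourier reduction to layers}\label{sec:layers}
Fix a set $S$ of prime powers dividing $M$. The digits $x_{p,j}$ with $j\in I_p$ are the \emph{$S$-digits} of $x$. Two elements of $\ZZ_M$ are \emph{separated} if, for some prime $p$, the first position at which their $p$-digits differ belongs to $I_p$.

\begin{lemma}[Digit criterion]\label{lem:digits}
A set $A\subset\ZZ_M$ is a CM set with signature $S$ if and only if $|A|=n_S$ and any two distinct elements of $A$ are separated. Such a set tiles $\ZZ_M$ and contains exactly one element with each choice of $S$-digits.
\end{lemma}
\begin{proof}
Both conditions give $|A|=n_S$. Consider the square matrix with entries
\[
 n_S^{-1/2}\prod_{p^j\in S}\zeta_{p^j}^{\,\lambda_{p,j}x},
\]
whose columns are indexed by $x\in A$ and whose rows are indexed by the tuples $\lambda$ with $\lambda_{p,j}\in[p]$. The inner product of distinct rows $\lambda,\lambda'$ is $n_S^{-1}A(\omega)$ for a root of unity $\omega$. The $p$-part of the order of $\omega$ is $p^j$, where $j$ is the largest index with $\lambda_{p,j}\ne\lambda'_{p,j}$, and it is $1$ if there is no such index. The orders that arise are exactly the nonempty products of pairwise coprime elements of $S$.

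Hence the rows are orthonormal if $A$ is a CM set with signature $S$. Conversely, orthonormal rows give all these cyclotomic factors. They also give $S_A=S$, because $\prod_{t\in S_A}\Phi_t(1)$ divides $|A|=n_S$. So $A$ is then a CM set with signature $S$.

The rows are orthonormal exactly when the columns are. The inner product of the columns $x,x'$ is
\[
 n_S^{-1}\prod_{p^j\in S}\Phi_p\bigl(\zeta_{p^j}^{\,x-x'}\bigr).
\]
The factor indexed by $p^j$ vanishes precisely when $x,x'$ are congruent modulo $p^{j-1}$ but not modulo $p^j$. This proves the equivalence.

Separated elements have different $S$-digits, and there are $n_S$ choices of those digits, so each choice occurs once. Let $B$ consist of the $M/n_S$ elements whose $S$-digits are zero. No two of them are separated, and separation depends only on the difference. Thus $(A-A)\cap(B-B)=\{0\}$ and $A\oplus B=\ZZ_M$.
\end{proof}

Let $s$ be admissible for $S$. The elements of the box $[P_1]\times\cdots\times[P_k]$ are called \emph{cells}. An \emph{$i$-line} is a set of $P_i$ cells obtained by varying only the $i$th coordinate. A \emph{layer} assigns labels $\ell_i(u)\in\ZZ_{p_i}$, $1\le i\le k$, to every cell $u$, subject to the following condition.
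\begin{quote}
\textbf{(K)} If $u\ne u'$, there is an index $i$ with $u_i\ne u_i'$ and $\ell_i(u)=\ell_i(u')$.
\end{quote}
We call such an index a \emph{witness} for the pair. Condition (K) forces $\ell_i$ to be constant on every $i$-line. The \emph{value} of a layer is
\[
 \sum_u\prod_{i=1}^k\zeta_{p_i}^{\,\ell_i(u)}.
\]
A family of layers, with repetitions allowed, is \emph{vanishing} if its values add to zero.

\begin{proposition}[Layer reduction]\label{prop:reduction}
The set $\E(S,s)$ is nonempty if and only if there is a vanishing family of $L$ layers. If $s$ is squarefree, both implications can be realized so that, for each $i$, the set is confined modulo $p_i$ exactly when $\ell_i$ takes a single value on the whole family.
\end{proposition}
\begin{proof}
Call an $S$-digit $x_{p,j}$ \emph{outer} if $p\nmid s$. If $p=p_i$, call it \emph{lower} or \emph{upper} according as $j<\alpha_i$ or $j>\alpha_i$. Enumerate the choices of outer digits by $t\in[L]$, and the choices of upper $p_i$-digits by $u_i\in[P_i]$.

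Let $A\in\E(S,s)$, and let $A'$ be the part of $A$ whose lower digits are all zero. By Lemma~\ref{lem:digits}, $A'$ contains exactly one element $x$ for each pair $(t,u)$. Put $\ell_i^t(u)=x_{p_i,\alpha_i}$. Two elements of $A'$ with the same $t$ have the same outer and lower digits, so they are separated at an upper digit of some $p_i$. They then differ in $u_i$ and agree at the earlier position $\alpha_i$. Thus every $\ell^t$ is a layer. The set $A'$ is the intersection of $A$ with a union of residue classes modulo $s/(p_1\cdots p_k)$. By Lemma~\ref{lem:split}, the family is vanishing.

Conversely, let $(\ell^t)_{t\in[L]}$ be a vanishing family. For each choice of all the $S$-digits, form the element $x$ with those $S$-digits, with $x_{p_i,\alpha_i}=\ell^t_i(u)$ for each $i$, and with all other digits zero. This gives a set $A$ of $n_S$ elements. Two elements that differ in an outer or lower digit are separated at the prime of that digit, since their earlier digits outside $S$ are zero. Any other two elements come from distinct cells of one layer. If $i$ is a witness, their $p_i$-digits agree through position $\alpha_i$ and first differ at an upper digit. By Lemma~\ref{lem:digits}, $A$ is a CM set with signature $S$. A residue class modulo $s/(p_1\cdots p_k)$ either misses $A$ or contains one element for each pair $(t,u)$. Lemma~\ref{lem:split} gives $\Phi_s\mid A$.

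If $s$ is squarefree, there are no lower digits, and in both directions the label $\ell_i$ is the residue modulo $p_i$. This proves the last assertion.
\end{proof}

A layer with $k=2$ is called \emph{planar}. Fixing all but two coordinates of a layer, and keeping the two corresponding labels, gives a planar layer. The next lemma is \cite[Lemma 3.2]{TZ} with arbitrary sides.

\begin{lemma}[Planar layers]\label{lem:planar}
The planar layers are exactly the labellings $(u,v)\mapsto(f(v),g(u))$ in which at least one of $f,g$ is constant.
\end{lemma}
\begin{proof}
The labels have this form because $\ell_i$ is constant on $i$-lines. A pair of cells then has no witness precisely when $f(v)\ne f(v')$ and $g(u)\ne g(u')$. Such a pair exists if and only if both functions are nonconstant.
\end{proof}

\begin{lemma}[Constant planes]\label{lem:planes}
If $LP_3\cdots P_k\in\langle p,q\rangle$, there is a vanishing family of $L$ layers with $\ell_i=0$ for all $i\ge3$.
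\end{lemma}
\begin{proof}
Write $LP_3\cdots P_k=dp+eq$ with $d,e\in\NN$. This is the number of planes in the first two directions in $L$ copies of the box. Give each plane a constant pair $(\ell_1,\ell_2)$, using $d$ copies of the list $(i,0)$, $i\in\ZZ_p$, and $e$ copies of the list $(0,j)$, $j\in\ZZ_q$. Two cells in one plane have identical labels. Two cells in different planes of a box have a witness $i\ge3$. Each list contributes zero to the total value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We have $LR\ge(p-1)r>(p-1)(q-1)$. Apply Lemma~\ref{lem:planes} and Proposition~\ref{prop:reduction}.
\end{proof}

\section{Two-prime orders and the classification of periods}\label{sec:two}
The ordering of the primes plays no role in this section or the next. A matrix is \emph{additive} if the difference of any two rows is a constant vector; the same then holds for its columns. The case $P=p$, $Q=q$ of the next proposition is the obstruction in \cite[Theorem 6.1]{TZ}. To treat arbitrary sides, we keep the two kinds of planar layer apart.

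\begin{proposition}[Two-prime obstruction]\label{prop:two}
Let $P,Q\ge1$ be powers of distinct primes $p,q$. If $L$ planar layers on $[P]\times[Q]$ form a vanishing family, then $L\in\langle p,q\rangle$.
\end{proposition}
\begin{proof}
For $i\in\ZZ_p$ and $j\in\ZZ_q$, let $T_{ij}$ be the number of cells in the family with labels $(i,j)$. Then $\sum_{i,j}T_{ij}\zeta_p^i\zeta_q^j=0$. Since $\Phi_p$ is irreducible over $\QQ(\zeta_q)$, the sum $\sum_jT_{ij}\zeta_q^j$ does not depend on $i$. Irreducibility of $\Phi_q$ now shows that $T$ is additive.

Use Lemma~\ref{lem:planar}. A layer with constant $f$ contributes to $T$ a matrix equal to $Q$ times a nonnegative integer matrix with a single nonzero row, of sum $P$. Every other layer has constant $g$. It contributes $P$ times a nonnegative integer matrix with a single nonzero column, of sum $Q$. Hence
\[
 T=QE+PF,
\]
where $E,F$ are nonnegative integer matrices, each row sum of $E$ is divisible by $P$, and each column sum of $F$ is divisible by $Q$.

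Modulo $P$ we have $T\equiv QE$, and $Q$ is invertible. So for any two rows $i,i'$, the difference $E_{ij}-E_{i'j}$ has a residue $\delta$ modulo $P$ that is independent of $j$. Summing over the $q$ columns gives $q\delta\equiv0$, and hence $\delta\equiv0\pmod P$. All rows of $E$ are therefore congruent modulo $P$. Symmetrically, all columns of $F$ are congruent modulo $Q$. Division with remainder gives
\[
 E_{ij}=PE'_{ij}+\rho_j,\qquad F_{ij}=QF'_{ij}+\tau_i,
\]
with $E'_{ij},F'_{ij}\in\NN$, $\rho_j\in[P]$ and $\tau_i\in[Q]$. The row sums of $E$ show that $\sum_j\rho_j=P\rho$ for some $\rho\in\NN$. Likewise $\sum_i\tau_i=Q\tau$ for some $\tau\in\NN$.

Put $Z=E'+F'$. Then
\begin{equation}\label{eq:T}
 T_{ij}=PQZ_{ij}+Q\rho_j+P\tau_i,
\end{equation}
so $Z$ is additive as well as nonnegative. With $c_i=\min_jZ_{ij}$, we obtain $Z_{ij}=c_i+d_j$, where $c_i,d_j\in\NN$. The entries of $T$ add to $LPQ$. Summing \eqref{eq:T} and dividing by $PQ$ gives
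\[
 L=p\Bigl(\rho+\sum_jd_j\Bigr)+q\Bigl(\tau+\sum_ic_i\Bigr).\qedhere
\]
\end{proof}

Theorem~\ref{thm:main}(a) follows from Propositions~\ref{prop:reduction} and \ref{prop:two} and Lemma~\ref{lem:planes}. Its case $L=1$ recovers the two-prime exclusion in \cite[Theorem 1.12]{KLMS}.

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Assume (iii). Let $S$ consist of all prime powers dividing $M$ except $p$ and $q$. Then $s=pq$ is admissible with cofactor $L$, and Theorem~\ref{thm:main}(a) gives (ii). Lemma~\ref{lem:digits} shows that (ii) implies (i).

Assume (i), say with $A\oplus B=\ZZ_M$ and $\Phi_s$ unsupported for $A$. By \eqref{eq:squares}, at least two primes have their squares dividing $M$. Let $p<q$ be the two smallest, and write $M=p^aq^bL$ with $\gcd(L,pq)=1$. If there is a third such prime $r$, then $L\ge r^2>pq$, and (iii) holds.

Otherwise the prime divisors of $s$ are exactly $p$ and $q$, and no other prime divides both $|A|$ and $|B|$. By Lemma~\ref{lem:known}, $A$ is a CM set. Its cofactor divides $L$ and belongs to $\langle p,q\rangle$ by Theorem~\ref{thm:main}(a). Hence $L\in\langle p,q\rangle$.
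\end{proof}

\section{Three-prime orders}\label{sec:three}
For $k=3$, write the cells as $(u,v,w)$ and the labels as $f(v,w)$, $g(u,w)$, $h(u,v)$. Subtracting a constant from a label preserves (K) and multiplies the value by a root of unity. The following is the three-cylinder alternative of \cite[Lemma 4.1]{TZ}, in a cyclically symmetric form. We include a proof, since we need all side lengths.

\begin{lemma}[Three cylinders]\label{lem:cylinders}
Suppose that none of the labels $f,g,h$ of a layer is constant. Then, after subtracting constants, there are partitions $[P]=U_0\sqcup U_1$, $[Q]=V_0\sqcup V_1$ and $[R]=W_0\sqcup W_1$ such that
\begin{equation}\label{eq:supports}
 \supp f\subset V_0\times W_1,\qquad
 \supp g\subset U_1\times W_0,\qquad
 \supp h\subset U_0\times V_1.
\end{equation}
Conversely, if functions $f,g,h$ satisfy \eqref{eq:supports}, with empty parts allowed, then they form a layer in which each cell has at most one nonzero label.
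\end{lemma}
\begin{proof}
Suppose that $h(u,\cdot)$ is nonconstant for every $u$. By Lemma~\ref{lem:planar} with $u$ fixed, $g$ depends only on $u$. Since $g$ is nonconstant, the same lemma with $w$ fixed shows that $f$ depends only on $w$. With $v$ fixed, it then shows that $h$ depends only on $v$. Choose $u,u'$ with different values of $g$, choose $v,v'$ with different values of $h$, and choose $w,w'$ with different values of $f$. The cells $(u,v,w)$ and $(u',v',w')$ have no witness, a contradiction.

By symmetry, each of the matrices $f,g,h$ has a constant row and a constant column. In each matrix, all constant rows and columns therefore carry the same value, which we subtract. Define
\begin{gather*}
 U_0=\{u:h(u,\cdot)\text{ is nonconstant}\},\qquad
 V_0=\{v:f(v,\cdot)\text{ is nonconstant}\},\\
 W_0=\{w:g(\cdot,w)\text{ is nonconstant}\}.
\end{gather*}
If $v\notin V_0$, then $f(v,\cdot)=0$. If $w\in W_0$, then $f(\cdot,w)$ is constant by Lemma~\ref{lem:planar}, and hence zero. This is the first inclusion in \eqref{eq:supports}. The other two follow cyclically.

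For the converse, the three cylinders over the rectangles in \eqref{eq:supports} are pairwise disjoint, so no cell has two nonzero labels. Suppose that two distinct cells have no witness. In each coordinate where they differ, one of them has a nonzero label, so they differ in at most two coordinates. They cannot differ in just one, because $\ell_i$ is constant on $i$-lines. Thus they differ in coordinates $i$ and $j$, with $\ell_i\ne0$ at one cell and $\ell_j\ne0$ at the other. The $i$-line through the first cell meets the $j$-line through the second. Their common cell has two nonzero labels, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Proposition~\ref{prop:reduction}, we must decide when a single layer has value zero.

Suppose that such a layer has constant $h$. Its $R$ planes with $w$ fixed form a vanishing family of planar layers, so $R\in\langle p,q\rangle$ by Proposition~\ref{prop:two}. Conversely, if $R=dp+eq$ with $d,e\in\NN$, Lemma~\ref{lem:planes} gives a layer of value zero with constant $h$. In that case \eqref{eq:system} has the solution
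\begin{equation}\label{eq:degenerate}
 (x,y,z)=(dQ,eP,0),\qquad (a,b,c)=(0,Q,eq).
\end{equation}
The system is cyclically symmetric, so the same statements hold for $f$ and $g$.

Next consider a layer satisfying \eqref{eq:supports}, and put $a=|U_0|$, $b=|V_0|$, $c=|W_0|$. For $1\le i<p$, let $x_i$ be the number of pairs $(v,w)$ with $f(v,w)=i$. Define $y_j$ and $z_m$ from $g$ and $h$ in the same way. Each cell has at most one nonzero label, so the value of the layer is
\begin{equation}\label{eq:value}
 PQR+P\sum_{i=1}^{p-1}x_i(\zeta_p^i-1)+Q\sum_{j=1}^{q-1}y_j(\zeta_q^j-1)+R\sum_{m=1}^{r-1}z_m(\zeta_r^m-1).
\end{equation}
If this is zero, the first sum lies in $\QQ(\zeta_p)\cap\QQ(\zeta_{qr})=\QQ$. All $x_i$ then have a common value $x$. Similarly all $y_j$ equal some $y$, and all $z_m$ equal some $z$. Expression \eqref{eq:value} becomes $PQR-pPx-qQy-rRz$, and the sizes of the rectangles in \eqref{eq:supports} give the inequalities in \eqref{eq:system}. By Lemma~\ref{lem:cylinders}, a layer of value zero with no constant label thus yields a solution, and in that solution $xyz>0$.

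Conversely, take any solution of \eqref{eq:system}, and choose partitions with $|U_0|=a$, $|V_0|=b$, $|W_0|=c$. The inequalities allow us to choose $f,g,h$ satisfying \eqref{eq:supports} and taking each nonzero value exactly $x,y,z$ times, respectively. This is a layer by Lemma~\ref{lem:cylinders}, and its value \eqref{eq:value} is zero. If $xyz>0$, each label is nonzero on some cell and is zero wherever another label is nonzero. No label is then constant.
\end{proof}

Solvability of \eqref{eq:system} is preserved when a side is multiplied by a power of its prime. Indeed, a solution $(x,y,z,a,b,c)$ for $(P,Q,R)$ gives the solution $(x,py,pz,pa,b,c)$ for $(pP,Q,R)$, and the other sides are treated cyclically.

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The last assertion follows from \eqref{eq:squares}. Let $S$ consist of all prime powers dividing $M$ except the prime-power components of $s$. Then $s$ is admissible for $S$. The cofactor in case (i) is $r^{v_r(M)}$, and the sides in case (ii) have product $M/s$. Theorem~\ref{thm:main}(a),(b) gives sufficiency. Any CM set in $\ZZ_M$ with unsupported $\Phi_s$ has its signature contained in $S$, so its sides and cofactor divide those of $S$. Both criteria pass to multiples, which gives necessity.
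\end{proof}

\section{Orders with four or more primes}\label{sec:four}
Existence in part (d) already follows from Lemma~\ref{lem:planes}. The point of the next construction is that every label varies.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
We construct one layer of value zero with no constant label. Proposition~\ref{prop:reduction}, applied to $L$ copies of it, then proves both assertions. Relabel the primes so that $P_1,\ldots,P_4>1$ and $p=p_1<q=p_2<p_3<p_4$. Then $q$ is odd and $P_3,P_4\ge q+2$. All labels will depend only on the projection of a cell to
\[
 C=[P_2]\times[P_3]\times[P_4].
\]

Choose $e\in\{1,\ldots,p-1\}$ with $eq\equiv P_3P_4\pmod p$. Since $eq<q^2\le(P_3-2)(P_4-2)$, there is a set
\[
 G\subset\{2,\ldots,P_3-1\}\times\{2,\ldots,P_4-1\},\qquad |G|=eq.
\]
Put $C_2=[P_2]\times G$. Partition $[P_2]$ into sets $V_3,V_4$, each of size at least $(q-1)/2$. There are at least $q-1\ge p$ lines of $C$ in direction $3$ with $u_2\in V_3$ and $u_4\in\{0,1\}$. Let $C_3$ be the union of $p$ of them. In the same way, let $C_4$ be a union of $p$ lines in direction $4$ with $u_2\in V_4$ and $u_3\in\{0,1\}$. The sets $C_2,C_3,C_4$ are pairwise disjoint; let $C_1$ be the rest of $C$. The choice of $e$ makes each of $|C_1|,|C_3|,|C_4|$ divisible by $p$.

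Define the labels as follows.
\begin{itemize}[nosep]
\item $\ell_1$ is zero on $C_2$, and takes all values in $\ZZ_p$ equally often on each of $C_1,C_3,C_4$.
\item $\ell_2$ is zero outside $C_2$. On $C_2$ it depends only on $(u_3,u_4)$, and it takes each value in $\ZZ_q$ at $e$ points of $G$.
\item $\ell_3$ and $\ell_4$ are the indicator functions of $C_3$ and $C_4$.
\item For $i\ge5$, $\ell_i$ is the indicator function of $C_2$.
\end{itemize}
No label is constant. On each of the four parts, one label is equidistributed and all the others are constant. The value is therefore zero.

It remains to check (K). Cells with the same projection to $C$ have identical labels. For distinct $u,u'\in C$, there are three cases.

Suppose that both lie in $C_2$. If $(u_3,u_4)\ne(u_3',u_4')$, then $3$ or $4$ is a witness, since $\ell_3=\ell_4=0$ on $C_2$. Otherwise $2$ is a witness.

Suppose that neither lies in $C_2$. If $u_2\ne u_2'$, then $2$ is a witness. Otherwise assume by symmetry that $u_2=u_2'\in V_3$, so that $\ell_4$ vanishes at both points. If $u_4\ne u_4'$, then $4$ is a witness. If $u_4=u_4'$, the points lie on one line in direction $3$, and $3$ is a witness.

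Finally, suppose that $u\notin C_2$ and $u'\in C_2$. Then $(u_3,u_4)\ne(u_3',u_4')$. If $u\in C_1$, then $3$ or $4$ is a witness. If $u\in C_3$, then $u_4\le1<u_4'$ and $\ell_4$ vanishes at both points, so $4$ is a witness. The case $u\in C_4$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sizes}]
For sufficiency, take $I_p=\{2,\ldots,v_p(n)+1\}$ for each $p\mid n$, let $s$ be the product of these primes, and apply Theorem~\ref{thm:main}(b) or (d).

For necessity, regard the given set as a member of $\E(S,s)$, with $M$ larger than all its elements. If $n$ had at most two prime factors, we would have $k=2$ and $L=1$, contrary to (a). Suppose that $n=PQR$ has three. If $k=2$, then after a cyclic relabelling (a) gives $R\in\langle p,q\rangle$, and \eqref{eq:degenerate} is a solution. If $k=3$, then (b) gives a solution for sides dividing $P,Q,R$, and hence for $P,Q,R$ themselves.
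\end{proof}

\section{Primitive examples at small periods}\label{sec:examples}
\begin{proposition}[Least primitive period]\label{prop:1800}
The least $M$ for which a primitive tile of $\ZZ_M$ has an unsupported divisor $\Phi_{pqr}$, with $p,q,r$ distinct primes, is $1800$.
\end{proposition}
\begin{proof}
Take $M=1800$, $S=\{4,8,9,25\}$ and $s=30$. The sides are $(4,3,5)$, and
\[
 (x,y,z)=(1,3,1),\qquad (a,b,c)=(2,1,3)
\]
solves \eqref{eq:system}. The equation reads $8+27+25=60$, and the inequalities read $1\le2$, $6\le6$, $4\le4$. Theorem~\ref{thm:main}(b) gives a primitive tile. By \eqref{eq:squares}, the only smaller candidates are $30^2$ and $42^2$. At these periods every such tile is confined, by \cite[Corollary 1.2]{TZ}.
\end{proof}

\begin{proposition}[Periods with only primitive examples]\label{prop:onlyprimitive}
For $(q,r)=(5,7)$, and for infinitely many other pairs of primes, $\ZZ_{27q^2r^2}$ contains CM sets with unsupported $\Phi_{3qr}$, and all of them are primitive.
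\end{proposition}
\begin{proof}
Let $q\equiv5$ and $r\equiv7\pmod{27}$, with $q<r<2q$. Then $r\notin\langle3,q\rangle$, $q\notin\langle3,r\rangle$, and $3,9\notin\langle q,r\rangle$. By Theorem~\ref{thm:main}(b), no CM set of the stated kind is confined modulo $3$, $q$ or $r$.

For existence, use the sides $(9,q,r)$ and put
\[
 x=\frac{9qr-2q^2-r^2}{27},\qquad y=2,\qquad z=1.
\]
The number $x$ is a positive integer, and the equation in \eqref{eq:system} holds. For $(q,r)=(5,7)$ we have $x=8$. The choice $(a,b,c)=(6,4,3)$ then gives the inequalities $16\le16$, $8\le9$, $6\le6$.

By the prime number theorem for arithmetic progressions, there are also pairs with $q\to\infty$ and $r/q\to7/5$. For these, take $a=5$, $b=q-\lceil(r-1)/5\rceil$ and $c=(q-1)/2$. The last two inequalities hold by construction. The first holds for large $q$, because
\[
 \frac{2x}{q^2}\longrightarrow\frac{80}{125},\qquad
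 \frac{b(r-c)}{q^2}\longrightarrow\frac{81}{125}.\qedhere
\]
\end{proof}

\section{Three-prime orders with a small cofactor}\label{sec:cofactor}
Several three-dimensional layers can cancel in ways that a single layer cannot. A weaker form of the mass condition survives, in which the coefficients may be negative but are bounded above.

\subsection{A signed mass obstruction}
\begin{proposition}[Signed mass identity]\label{prop:signed}
Let $k=3$ and $L<p$, and put $n=LPQR$. If there is a vanishing family of $L$ layers, then there are integers $x_1,x_2,x_3$ such that
\[
 \sum_{i=1}^3p_iP_ix_i=n,\qquad P_ix_i\le\frac{n}{p_i-L}\quad(i=1,2,3).
\]
\end{proposition}
\begin{proof}
If a layer has a constant label, select one such label $\ell_i$ and mark its value in $\ZZ_{p_i}$. If it has none, mark the three constants subtracted in Lemma~\ref{lem:cylinders}; every cell of that layer then has at least two marked labels. At most $L$ values are marked in each $\ZZ_{p_i}$. The family has $n$ cells, so for each $i$ there is an unmarked $\xi_i\in\ZZ_{p_i}$ that occurs as the $i$th label of at most $n/(p_i-L)$ cells.

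For $J\subset\{1,2,3\}$, let $N_J$ count the cells with $\ell_i=\xi_i$ for all $i\in J$. Every cell has a marked label, so $N_{123}=0$. The trace of $\prod_i\zeta_{p_i}^{\ell_i-\xi_i}$ from $\QQ(\zeta_{pqr})$ to $\QQ$ is $\prod_i(p_i\mathbf 1_{\ell_i=\xi_i}-1)$. Summing over the vanishing family gives
\begin{equation}\label{eq:trace}
 n=\sum_ip_iN_i-\sum_{i<j}p_ip_jN_{ij}.
\end{equation}

Since $\ell_i$ is constant on $i$-lines, $P_i$ divides $N_i$. Fix $i<j$, and divide all layers into planes in the directions $i,j$. By Lemma~\ref{lem:planar}, each plane contributes to $N_{ij}$ a multiple of $P_i$ or a multiple of $P_j$. Hence $N_{ij}=P_ie_{ij}+P_je_{ji}$ with $e_{ij},e_{ji}\in\NN$. Put
\[
 x_i=\frac{N_i}{P_i}-\sum_{j\ne i}p_je_{ij}.
\]
Then \eqref{eq:trace} is the required identity, and $P_ix_i\le N_i\le n/(p_i-L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cofactor}(i)]
Let $p\equiv1\pmod4$ be prime, and choose $\kappa$ with $\kappa^2\equiv-1\pmod{p^2}$. Suppose that $L\ge1$ satisfies
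\begin{equation}\label{eq:far}
 \kappa L\not\equiv j\pmod p\qquad\text{for all integers }j\text{ with }|j|\le3L.
\end{equation}
In particular $6L<p$. By the prime number theorem for arithmetic progressions, there are infinitely many pairs of primes with $p<q<r<8q/7$ and $r\equiv\kappa q\pmod{p^2}$. Fix one.

Suppose that a CM set in $\ZZ_{L(pqr)^2}$ has unsupported $\Phi_{pqr}$. Its sides are $p,q,r$, and its cofactor divides $L$. Repeating its layers gives a vanishing family of $L$ layers. By Proposition~\ref{prop:signed},
\[
 p^2x+q^2y+r^2z=n=Lpqr
\]
for integers $x,y,z$, with each term on the left at most $6n/5$. Each term is then at least $-7n/5$, and so
\[
 |y-z|\le\frac{13n}{5q^2}=\frac{13r}{5q}\,Lp<3Lp.
\]
Reducing the equation modulo $p^2$ gives $y-z\equiv\kappa Lp$. Thus $j=(y-z)/p$ is an integer that contradicts \eqref{eq:far}.

For fixed $L$, condition \eqref{eq:far} holds whenever $p>10L^2$, since $j\equiv\kappa L$ implies $p\mid j^2+L^2$. For the second assertion, consider the lattice of pairs $(L,j)$ with $j\equiv\kappa L\pmod p$. It has index $p$ in $\ZZ^2$ and is invariant under rotation by a right angle. It is therefore a principal ideal of $\ZZ[\ii]$, and so a square lattice of side $\sqrt p$. Take a point $(L,j)$ of it within distance $\sqrt p$ of $(p/7,p/2)$. For large $p$, we have $L>p/8$ and $3L<\min(j,p-j)$, which gives \eqref{eq:far}.
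\end{proof}

\subsection{Failure of the nonnegative mass condition}
\begin{proof}[Proof of Theorem~\ref{thm:cofactor}(ii)]
Choose large primes $q,r$ such that
\begin{equation}\label{eq:choice}
 r\equiv31q\pmod{361},\qquad
 \frac{45}{19}<2.370<\frac rq<2.374<\frac{19}{8}.
\end{equation}
There are infinitely many such pairs. The sides are $19,q,r$, and the cofactor is $2$.

Condition \eqref{eq:mass} would give $361x+q^2y+r^2z=38qr$ with $x,y,z\in\NN$. Modulo $361$ this says $y+961z\equiv1178$. Multiplication by $-3$ gives $5z-3y\equiv76\pmod{361}$. By \eqref{eq:choice}, $y\le90$ and $z\le16$, so $5z-3y=76$. This forces $z=16$ and $3y=4$, which is impossible.

We now construct two layers whose values cancel. Partition $\ZZ_{19}$ into sets $\Xi_1,\Xi_2$ of sizes $15$ and $4$, and put
\[
 c=\left\lceil\frac{3(q-1)}{19}\right\rceil,\qquad
 b=\left\lceil\frac{2(r-1)}{19}\right\rceil.
\]
For large $q$, \eqref{eq:choice} gives $15c\le r$ and $4b\le q$.

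The first layer has $h=0$, so we may choose its $r$ planes with $w$ fixed as arbitrary planar layers. For each $\xi\in\Xi_1$, reserve $c$ planes and put $f=\xi$ on them. They contain $19c$ lines in the second direction. Assign each nonzero value of $g$ to three of these lines, and zero to the others. These planes contribute $e_\xi\zeta_{19}^\xi$, where
\[
 e_\xi=19qc-3q^2\qquad(\xi\in\Xi_1).
\]
The second layer has $g=0$, and we use its $q$ planes with $v$ fixed. For each $\xi\in\Xi_2$, reserve $b$ planes and put $f=\xi$ on them. Assign each nonzero value of $h$ to two of their $19b$ lines in the third direction, and zero to the others. The contribution is $e_\xi\zeta_{19}^\xi$, where
\[
 e_\xi=19rb-2r^2\qquad(\xi\in\Xi_2).
\]

On the remaining planes of both layers put $g=h=0$. They consist of $K=q(r-15c)+r(q-4b)$ lines in the first direction. By Lemma~\ref{lem:planar}, the label $f$ can be chosen freely on each of these lines, and the line then contributes $19\zeta_{19}^f$. Define $\sigma$ by
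\[
 19\sigma=19K+\sum_\xi e_\xi=38qr-45q^2-8r^2.
\]
Since $2\cdot31^2\equiv3\pmod{19}$, every $e_\xi$ is congruent to $-3q^2$ modulo $19$. Moreover
\[
 38\cdot31-45-8\cdot31^2=-57-18\cdot361,
\]
so $\sigma$ is an integer, and it too is congruent to $-3q^2$ modulo $19$. By \eqref{eq:choice}, $19\sigma=q(19r-45q)+r(19q-8r)$ exceeds a fixed positive multiple of $q^2$, whereas $e_\xi=O(q)$. For large $q$, the numbers $(\sigma-e_\xi)/19$ are therefore nonnegative integers, and their sum is $K$. Give the label $f=\xi$ to $(\sigma-e_\xi)/19$ of the remaining lines. The total value is $\sigma\sum_\xi\zeta_{19}^\xi=0$, and Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} B. Bruce and I. \L aba, \emph{Keller properties for integer tilings}, arXiv:2404.12518.
\bibitem{CM} E. M. Coven and A. Meyerowitz, \emph{Tiling the integers with translates of one finite set}, J. Algebra \textbf{212} (1999), 161--174.
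\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, \emph{Spectral pairs in Cartesian coordinates}, J. Fourier Anal. Appl. \textbf{5} (1999), 285--302.
\bibitem{KLMS} G. Kiss, I. \L aba, C. Marshall and G. Somlai, \emph{Lower bounds for mask polynomials with many cyclotomic divisors}, arXiv:2507.11672.
\bibitem{KMMS} G. Kiss, C. Marshall, M. Matolcsi and G. Somlai, \emph{Nonnegative weak tilings and the Coven--Meyerowitz condition (T2)}, arXiv:2611.13593.
\bibitem{Laba} I. \L aba, \emph{The spectral set conjecture and multiplicative properties of roots of polynomials}, J. London Math. Soc. (2) \textbf{65} (2002), 661--671.
\bibitem{LL} I. \L aba and I. Londner, \emph{Combinatorial and harmonic-analytic methods for integer tilings}, Forum Math. Pi \textbf{10} (2022), e8.
\bibitem{LamLeung} T. Y. Lam and K. H. Leung, \emph{On vanishing sums of roots of unity}, J. Algebra \textbf{224} (2000), 91--109.
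\bibitem{Pr} J. Prajapati, \emph{Coven--Meyerowitz T2 necessity through coprime stripe collapse}, arXiv:2609.22280.
\bibitem{Szabo} S. Szab\'o, \emph{A type of factorization of finite abelian groups}, Discrete Math. \textbf{54} (1985), 121--124.
\bibitem{TZ} H. Tan and Y. Zhang, \emph{Unsupported cyclotomic divisors in three-prime integer tilings}, arXiv:2609.06677.
\end{thebibliography}
\end{document}
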